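\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\MLAR}{\mathsf{MLAR}}
\newcommand{\MLARone}{\mathsf{MLAR}^{1}}
\newcommand{\MLARflat}{\mathsf{MLAR}^{\forall}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\FPF}{\mathsf{S4FPF}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\EM}{\mathsf{E}}
\newcommand{\nxt}{\mathsf{X}}
\newcommand{\Beh}{\mathfrak{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The Exact Modal Logic of Abstraction Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

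\begin{abstract}
The modal logic of abstraction refinement (MLAR) of Piribauer and Zschuppe collects the laws that govern how CTL properties change when transition systems are refined. For the class of all transition systems, they stated the bounds $\mathsf{S4.1}\subseteq\MLAR\subseteq\mathsf{S4.2.1}\cap\FPF$ and left the exact logic open. This paper identifies it as the logic of an explicit sequence of finite frames. Both inclusions are strict, and the logic is $\Pi^0_1$-complete, so it has no recursive axiomatization. The definition admits three readings, which differ in their treatment of initial states, and we determine the logic and its complexity for each. With a single initial state, the logic is a modal companion of Medvedev's logic of finite problems, and the bound $\FPF$ fails. The logics are the same for finite systems, for one atomic proposition, and for CTL$^\ast$ or the $\mu$-calculus in place of CTL.
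\end{abstract}

\section{Introduction}

A system that is too large to be model checked directly is commonly replaced by an abstraction in which states have been merged. If the abstraction is too coarse to settle the property of interest, it is refined \cite{CEGAR}. Universal properties survive this step. General branching-time properties can be gained, lost and gained again, and one would like to know which laws constrain these changes.

\smallskip\noindent\textbf{Refinement as a modality.}
Piribauer and Zschuppe \cite{PZ} make this question precise. They read $\Diamond$ as truth in some refinement, and they let propositional variables range over properties definable in computation tree logic (CTL). For the finite and for the arbitrary abstractions of one system, they obtain the optimal bounds $\mathsf{S4.2}$ and $\mathsf{S4.2.1}$. For the class of all transition systems, they state
\[
\mathsf{S4.1}\subseteq\MLAR\subseteq\mathsf{S4.2.1}\cap\FPF ,
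\]
where $\FPF$ is the logic of finite posets of partial functions, and they ask for the exact logic. We answer this question.

\smallskip\noindent\textbf{Initial states.}
One point of the definition needs care. In \cite{PZ}, a system satisfies a CTL formula if all its initial states do, and the admissible properties are required to be closed under complement and union. With several initial states, the CTL-definable properties lack this closure. There are three ways to proceed, and we treat all of them. We write $\MLAR$ for the logic obtained by closing the properties under Boolean operations, $\MLARone$ for the logic of systems with exactly one initial state, and $\MLARflat$ for the set of validities obtained by dropping the closure requirement.

\begin{example}\label{ex:kappa}
Abbreviate $\Diamond\Box\alpha$ by $\some(\alpha)$ and $\Box\Diamond\alpha$ by $\all(\alpha)$. For propositional $\alpha$, these formulas say that $\alpha$ holds in some, respectively every, maximal refinement. With one initial state, the maximal refinements are the single paths of the system, up to bisimilarity. Joining two paths at the initial state gives a refinement with these two paths and no others. This is why
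\[
\kappa=\some(p\land q)\land\some(p\land\neg q)\to\Diamond\bigl(\all(p)\land\some(q)\land\some(\neg q)\bigr)
\]
belongs to $\MLARone$. As we will see, $\kappa$ does not belong to $\FPF$.
\end{example}

\noindent\textbf{Contributions.}
We define finite frames $N_n$, which are Medvedev frames with markings and clusters, and their Egli--Milner power frames $\EM(N_n)$. Our results, summarized in Table~\ref{tbl:overview}, are the following.
\begin{enumerate}
\item $\MLARone$ is the logic of the frames $N_n$, and $\MLAR$ is the logic of the frames $\EM(N_n)$. Restricting the valuations on $\EM(N_n)$ gives $\MLARflat$ (Theorem~\ref{thm:main}).
\item We have $\mathsf{S4.1}\subsetneq\MLAR\subsetneq\mathsf{S4.2.1}\cap\FPF$. The upper bound $\FPF$ is false in the other two readings (Proposition~\ref{prop:compare}). Its proof in \cite{PZ} has a gap (Remark~\ref{rem:gap}), so we give a new proof for $\MLAR$.
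\item $\MLARone$ is a modal companion of Medvedev's logic $\ML$. Moreover, $\ML$ reduces to each of the three logics, and all three are $\Pi^0_1$-complete (Theorem~\ref{thm:undec}). In particular, none has a finite or recursive axiomatization.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
logic & initial states & admissible properties & complete for (Thm.~\ref{thm:main})\\\hline
$\MLARone$ & one & CTL & $N_n$\\
$\MLAR$ & any number & Boolean closure of CTL & $\EM(N_n)$\\
$\MLARflat$ & any number & CTL & $\EM(N_n)$, flat valuations
\end{tabular}
\smallskip
\caption{The three readings. Each of the logics is $\Pi^0_1$-complete (Thm.~\ref{thm:undec}).}
\label{tbl:overview}
\end{table}

\noindent\textbf{Related work.}
The closest work is \cite{PZ}. It builds on the modal logic of forcing \cite{HL}, and our upper bounds use the labeling method of \cite{HL,HLL}. Bozzelli et al.\ \cite{RML} study a refinement quantifier based on simulation. They combine it with the modalities of the underlying system, whereas we ask for the laws of the quantifier alone.

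Medvedev's logic \cite{Med} was recently shown to be undecidable by Almeida and Knudstorp \cite{AK} and, independently, by Pawlowski \cite{Paw}. We use this result only for the hardness claim in Theorem~\ref{thm:undec}. Grilletti \cite{Gri} proved that $\ML$ is the logic of finite distributive lattices without top, and our Lemma~\ref{lem:cover} is a version of his theorem with clusters. Ciardelli and Roelofsen \cite{CR} showed that $\ML$ is the schematic fragment of inquisitive logic, where the accessible worlds likewise arise by discarding possibilities.

The frames of $\FPF$ are those of the intermediate logic $\mathsf{Cheq}$, which Litak \cite{Lit} showed to be contained in $\ML$. Xiao \cite{Xiao} proved that $\mathsf{Cheq}$ is not finitely axiomatizable and derived its undecidability from that of $\ML$. This settles the question of \cite{PZ} about axiomatizing $\FPF$, but it does not determine $\MLAR$ or its complexity. Our formula $\kappa$ is a variant of a formula from \cite{HLL} that Xiao uses to separate these frames from Medvedev frames.

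\section{Preliminaries}

We follow \cite{BK} for transition systems and CTL, and \cite{BdRV,CZ} for modal and intuitionistic logic. We write $[n]=\{1,\dots,n\}$, and $f[X]$ is the image of $X$ under $f$.

\smallskip\noindent\textbf{Transition systems.}
Fix a non-empty set $\AP$ of atomic propositions. A \emph{system} $\cT=(S,\to,I,L)$ has states $S$, a transition relation in which every state has a successor, a non-empty set $I\subseteq S$ of initial states, and a labeling $L\colon S\to2^{\AP}$.\footnote{Allowing $I=\emptyset$ changes none of the logics. Such a system and all its refinements satisfy every CTL formula, so they act as a single reflexive point.} For a CTL state formula $\Phi$, let $\sem\Phi$ be the class of systems in which all initial states satisfy $\Phi$.

\smallskip\noindent\textbf{Abstractions and refinements.}
A system $\cT'$ \emph{refines} $\cT$, written $\cT\rightsquigarrow\cT'$, if some label-preserving function maps the states, the transitions and the initial states of $\cT'$ onto those of $\cT$. Such a function is an \emph{abstraction function}.

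\smallskip\noindent\textbf{Modal logic.}
All frames are reflexive and transitive. As in \cite{PZ}, they may be proper classes. We say that $x$ \emph{sees} $y$ if $y$ is accessible from $x$. The \emph{cone} $\up x$ consists of the worlds seen by $x$, and $\up X=\bigcup_{x\in X}\up x$. A world is \emph{final} if it sees only itself. Suppose that every world sees a final world and that $\alpha$ is propositional. Then $\some(\alpha)$ holds at $x$ iff $\alpha$ holds at some final world in $\up x$, and $\all(\alpha)$ holds iff $\alpha$ holds at all of them.

A map $f$ between frames is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. The inclusion $\subseteq$ is the \emph{forth} condition, and $\supseteq$ is the \emph{back} condition. If a valuation is pulled back along $f$, then $x$ and $f(x)$ satisfy the same formulas.

The logics $\mathsf{S4.1}$ and $\mathsf{S4.2.1}$ are $\mathsf{S4}+(\mathsf{.1})$ and $\mathsf{S4}+(\mathsf{.1})+(\mathsf{.2})$, where $(\mathsf{.1})=\Box\Diamond p\to\Diamond\Box p$ and $(\mathsf{.2})=\Diamond\Box p\to\Box\Diamond p$. The logic $\FPF$ is the logic of the posets of partial functions from $[n]$ to $\{0,1\}$, in which a function sees its extensions.

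\smallskip\noindent\textbf{Behaviors.}
A \emph{behavior} is a state of some system, taken up to bisimilarity. CTL formulas have a truth value at each behavior. A behavior is determined by its label and the set of its successors, and every label and non-empty set of behaviors arise in this way.

Let $\Beh$ be the frame of behaviors in which $s$ sees $t$ iff $s$ simulates $t$. Recall that this holds iff the labels agree and each successor of $t$ is simulated by a successor of $s$. A behavior with only one trace is final in $\Beh$. Every behavior sees a final one, because it simulates each of its own paths.

\smallskip\noindent\textbf{Power frames.}
For non-empty sets $X,Y$ of worlds of a frame $F$, consider two conditions:
\begin{itemize}
\item[(h)] every $y\in Y$ is seen by some $x\in X$;
\item[(e)] every $x\in X$ sees some $y\in Y$.
\end{itemize}
The frames $\Ho(F)$ and $\EM(F)$ have these sets as their worlds. In $\Ho(F)$, $X$ sees $Y$ iff (h) holds. In $\EM(F)$, both (h) and (e) are required. These are the Hoare and Egli--Milner orders known from powerdomains. A valuation $V$ on $\EM(F)$ is \emph{flat} if for every variable $p$ there is a $U_p\subseteq F$ with $V(p)=\{X\mid X\subseteq U_p\}$.

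\smallskip\noindent\textbf{Medvedev's logic.}
The \emph{Medvedev frame} $M_n$ consists of the non-empty subsets of $[n]$, where a set sees its subsets. The logic $\ML$ consists of the intuitionistic formulas valid on all $M_n$. The G\"odel translation $\mathrm{Tr}$ prefixes variables and implications with $\Box$. A formula $\varphi$ is intuitionistically valid on a frame iff $\mathrm{Tr}(\varphi)$ is valid on it. A normal extension $\Lambda$ of $\mathsf{S4}$ is a \emph{modal companion} of $\ML$ if $\ML=\{\varphi\mid\mathrm{Tr}(\varphi)\in\Lambda\}$.

\begin{theorem}[\cite{Paw}; see also \cite{AK}]\label{thm:ML}
$\ML$ is $\Pi^0_1$-complete under computable many-one reductions.
\end{theorem}

\section{The modal logic on all transition systems}

We first define the three logics and the finite frames, and we state the characterization. We then prove that the laws of the finite frames hold for transition systems. The converse follows in Section~\ref{sec:upper}.

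\subsection{Defining the logics and their frames}

\begin{definition}
Each of the following sets consists of the modal formulas that are true at all systems under all admissible valuations, with $\rightsquigarrow$ as the accessibility relation.
\begin{enumerate}
\item For $\MLARone$, only systems with one initial state are considered, and each $V(p)$ has the form $\sem\Phi$.
\item For $\MLAR$, all systems are considered, and each $V(p)$ is a finite Boolean combination of classes $\sem\Phi$.
\item For $\MLARflat$, all systems are considered, and each $V(p)$ has the form $\sem\Phi$.
\end{enumerate}
\end{definition}

\begin{definition}
For $n\ge1$, the worlds of the \emph{marked Medvedev frame} $N_n$ are the triples $(A,B,i)$ with
\[
B\subseteq A\subseteq[n],\qquad A\ne\emptyset,\qquad i\in[n],\qquad i=1\text{ if }B=\emptyset .
\]
The world $(A,B,i)$ sees $(A',B',i')$ iff $A'\subseteq A$ and $B'\subseteq B$.
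\end{definition}

Intuitively, $A$ lists the branches at the initial state that are still present, and $B$ marks those that still branch internally. Next to such a branch, a refinement can add and remove redundant partial copies at will. This accounts for the index $i$.

The frame $N_n$ has the root $([n],[n],1)$. Identifying $A$ with $(A,\emptyset,1)$ makes $M_n$ a generated subframe of $N_n$. The final worlds of $N_n$ are the worlds $\hat\jmath=(\{j\},\emptyset,1)$ for $j\in[n]$.

\begin{theorem}\label{thm:main}
For every modal formula $\varphi$:
\begin{enumerate}
\item $\varphi\in\MLARone$ iff $\varphi$ is valid on $N_n$ for all $n$.
\item $\varphi\in\MLAR$ iff $\varphi$ is valid on $\EM(N_n)$ for all $n$.
\item $\varphi\in\MLARflat$ iff $\varphi$ is true throughout $\EM(N_n)$ under all flat valuations, for all $n$.
\end{enumerate}
\end{theorem}

Both directions start by replacing refinement with simulation. Let $\beta(\cT)$ be the set of behaviors of the initial states of $\cT$.

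\begin{lemma}\label{lem:beta}
The map $\beta$ is a p-morphism from the frame of all systems to $\EM(\Beh)$. Sending a system to the behavior of its initial state is a p-morphism from the frame of systems with one initial state to $\Beh$.
\end{lemma}

\begin{proof}
If $f$ is an abstraction function from $\cT'$ to $\cT$, then $f(s)$ simulates $s$ for every $s$. Since $f$ maps initial states onto initial states, the forth condition holds.

For the back condition, let $\cT=(S,\to,I,L)$ and suppose that $\beta(\cT)$ sees $Y$. Take a system $\mathcal U$ whose initial states $J$ represent the elements of $Y$, one each. Form the system of all pairs $(s,u)$, where $s\in S$ simulates the state $u$ of $\mathcal U$, with componentwise transitions and label $L(s)$. Every step $u\to u'$ is matched by a step $s\to s'$ such that $s'$ simulates $u'$. Hence $(s,u)$ has a successor and is bisimilar to $u$.

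Declare the pairs that lie in $I\times J$ initial, and add a disjoint copy of $\cT$ without initial states. Call the result $\cT'$. Map pairs to their first components, and map the copy to $\cT$. Because of the copy, this map is onto on states and transitions. By (e), it is onto on initial states. So $\cT\rightsquigarrow\cT'$, and $\beta(\cT')=Y$ by (h). If $I$ and $Y$ are singletons, then $\cT'$ has one initial state.\qed
\end{proof}

\subsection{Lower bounds}

A state is essentially the set of its outgoing steps, so $\Beh$ maps into a Hoare power frame. We will replace the frame of steps by a finite one and then cover its power frame by some $N_n$.

A \emph{coloring} of a frame is a map $c$ from its worlds to a finite set. The \emph{$k$-type} of a world is defined by
\[
\tau_0(x)=c(x),\qquad \tau_{k+1}(x)=\bigl(c(x),\tau_k[\up x]\bigr).
\]
There are finitely many $k$-types, and $\tau_{k+1}(x)$ determines $\tau_k(x)$. Suppose that each variable is interpreted by a set of colors. By induction on $k$, worlds with the same $k$-type then satisfy the same formulas of modal depth at most $k$, even if they lie in different frames. We color $\Ho(F)$ and $\EM(F)$ by $X\mapsto c[X]$.

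\begin{lemma}\label{lem:lift}
Let $\mathsf Q\in\{\Ho,\EM\}$, and let $F,F'$ be frames.
\begin{enumerate}
\item If $f\colon F\to F'$ is a p-morphism, then so is the map $X\mapsto f[X]$ from $\mathsf Q(F)$ to $\mathsf Q(F')$.
\item Let $F$ and $F'$ be colored. If $X\in\mathsf Q(F)$ and $X'\in\mathsf Q(F')$ satisfy $\tau_k[X]=\tau_k[X']$, then $\tau_k(X)=\tau_k(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forth condition is clear. Suppose that $f[X]$ sees $Y'$. For each pair $(x,y')\in X\times Y'$ such that $f(x)$ sees $y'$, choose $y\in\up x$ with $f(y)=y'$. The chosen worlds form a set $Y$ that is seen by $X$ and satisfies $f[Y]=Y'$.

(2) The case $k=0$ is the definition of the coloring. Let $\tau_{k+1}[X]=\tau_{k+1}[X']$. Then $X$ and $X'$ have the same color. Suppose that $X$ sees $Y$. Consider all triples $(x,x',y)\in X\times X'\times Y$ such that $\tau_{k+1}(x)=\tau_{k+1}(x')$ and $x$ sees $y$. For each of them, choose $y'\in\up x'$ with $\tau_k(y')=\tau_k(y)$, and let $Y'$ be the set of chosen worlds.

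By (h), every $y\in Y$ occurs in a triple, so $\tau_k[Y']=\tau_k[Y]$. The sets $X',Y'$ satisfy (h) by construction. If $\mathsf Q=\EM$, then every $x'\in X'$ occurs in a triple, so they also satisfy (e). Thus $X'$ sees $Y'$, and $\tau_k(Y')=\tau_k(Y)$ by induction. The claim follows by symmetry.\qed
\end{proof}

The next lemma is the usual transitive filtration \cite{BdRV}, stated for types.

\begin{lemma}\label{lem:filtration}
Let $P$ be a colored frame in which every world sees a final world, and let $d\ge1$. There are a finite colored frame $P'$ with the same property and a map $\pi\colon P\to P'$ such that $\tau_d(\pi(x))=\tau_d(x)$ for all $x$.
\end{lemma}

\begin{proof}
Put $D(x)=\tau_{d-1}[\up x]$ and $\pi(x)=(c(x),D(x))$. Let $P'=\pi[P]$, colored by the first component, and let $\pi(x)$ see $\pi(y)$ iff $D(y)\subseteq D(x)$.

If $x$ sees $y$, then $\pi(x)$ sees $\pi(y)$. Conversely, if $\pi(x)$ sees $\pi(y)$, then $\tau_{d-1}(y)\in D(y)\subseteq D(x)$, so $x$ sees a world with the same $(d-1)$-type as $y$. These two facts give $\tau_k(\pi(x))=\tau_k(x)$ for all $k\le d$, by induction on $k$.

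If $x$ is final, then $D(x)=\{\tau_{d-1}(x)\}$. In this case $D(y)\subseteq D(x)$ forces $D(y)=D(x)$ and $c(y)=c(x)$, so $\pi(x)$ is final. Hence every world of $P'$ sees a final world.\qed
\end{proof}

\begin{lemma}\label{lem:cover}
Let $P$ be a finite frame in which every world sees a final world. Then $\Ho(P)$ is a p-morphic image of a generated subframe of some $N_n$.
\end{lemma}

\begin{proof}
Let $n=2^{|P|}$ and regard $P$ as a subset of $[n]$. We use the generated subframe of all $(A,B,i)$ with $A\subseteq P$. Cones below are taken in $P$. For each $x\in P$, fix a final world $\mu(x)\in\up x$, and put
\[
U(A,B)=\mu[A]\cup\{x\in P\mid\up x\subseteq B\}.
\]
This set is non-empty, upward closed, and monotone in $A$ and $B$. For each non-empty upward closed $U\subseteq P$, fix a surjection $\sigma_U$ from $[n]$ onto $\{X\subseteq P\mid\up X=U\}$. Define $h(A,B,i)=\sigma_{U(A,B)}(i)$. In $\Ho(P)$, a set $X$ sees $X'$ iff $\up X'\subseteq\up X$. So $h$ satisfies the forth condition.

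For the back condition, let $X'$ be non-empty with $U'=\up X'\subseteq U(A,B)$. Put
\[
A'=\{x\in A\mid\mu(x)\in U'\},\qquad B'=\{x\in U'\mid\up x\subseteq B\}.
\]
Then $A'\subseteq A$ and $B'\subseteq B\cap A'$, and $B'$ is upward closed. Therefore
\[
U(A',B')=(\mu[A]\cap U')\cup B'=U(A,B)\cap U'=U'.
\]
In particular, $A'\ne\emptyset$. If $B'\ne\emptyset$, choose $i'$ with $\sigma_{U'}(i')=X'$. If $B'=\emptyset$, then $U'$ consists of final worlds. It is then the only set that generates $U'$, so $\sigma_{U'}(1)=X'$, and we take $i'=1$. In both cases $h(A',B',i')=X'$. Finally, $h$ is onto because $U(P,P)=P$.\qed
\end{proof}

\begin{proposition}\label{prop:lower}
The implications from right to left in Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is false at a system $\cT$ under an admissible valuation. Let $d\ge1$ bound the modal depth of $\varphi$, and let $\Phi_1,\dots,\Phi_m$ be the CTL formulas used to interpret its variables. By the expansion laws for the until operator, each $\Phi_l$ is equivalent to a Boolean combination of atomic propositions from a finite set $\AP_0$ and formulas $\exists\nxt\Psi$ with $\Psi$ in a finite set $\Sigma$.

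Let $P$ be the frame of all pairs $(\ell,t)$ with $\ell\subseteq\AP$ and $t\in\Beh$, where $(\ell,t)$ sees $(\ell',t')$ iff $\ell=\ell'$ and $t$ simulates $t'$. Every world of $P$ sees a final world. Color $P$ by
\[
c(\ell,t)=\bigl(\ell\cap\AP_0,\ \{\Psi\in\Sigma\mid t\vDash\Psi\}\bigr).
\]
For $s\in\Beh$, let $\out(s)=\{(L(s),t)\mid t\text{ is a successor of }s\}$. Then $s$ simulates $s'$ iff $\out(s)$ sees $\out(s')$ in $\Ho(P)$. Moreover, all pairs in a set seen by $\out(s)$ have the first component $L(s)$, so every such set has the form $\out(s')$. Thus $\out\colon\Beh\to\Ho(P)$ is a p-morphism. By the choice of $c$, there are sets $\Gamma_l$ of colors of $\Ho(P)$ with
\begin{equation}\label{eq:gamma}
s\vDash\Phi_l\quad\text{iff}\quad c[\out(s)]\in\Gamma_l .
\end{equation}
Take $P'$ and $\pi$ from Lemma~\ref{lem:filtration}. By Lemma~\ref{lem:lift}(2), each $X\in\Ho(P)$ has the same $d$-type as $\pi[X]\in\Ho(P')$. By Lemma~\ref{lem:cover}, there is a p-morphism $h$ from a generated subframe $G$ of some $N_n$ onto $\Ho(P')$.

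\smallskip\noindent\textbf{One initial state.}
Let $s$ be the behavior of the initial state of $\cT$. By Lemma~\ref{lem:beta} and \eqref{eq:gamma}, $\varphi$ is false at $\out(s)$ in $\Ho(P)$ when its variables are interpreted by the corresponding sets of colors $\Gamma_l$. So $\varphi$ is false at $\pi[\out(s)]$ in $\Ho(P')$. Pulling back along $h$ refutes it on $G$, and hence on $N_n$.

\smallskip\noindent\textbf{Several initial states.}
By Lemmas~\ref{lem:beta} and~\ref{lem:lift}(1), the map $\cT'\mapsto\out[\beta(\cT')]$ is a p-morphism to $\EM(\Ho(P))$. By \eqref{eq:gamma}, a system lies in $\sem{\Phi_l}$ iff the color of its image is a subset of $\Gamma_l$. So each variable of $\varphi$ corresponds to a set of colors of $\EM(\Ho(P))$, and $\varphi$ is false at $\cX=\out[\beta(\cT)]$.

By Lemma~\ref{lem:lift}(2), the world $\{\pi[X]\mid X\in\cX\}$ of $\EM(\Ho(P'))$ has the same $d$-type as $\cX$, so $\varphi$ is false there as well. By Lemma~\ref{lem:lift}(1), $h$ induces a p-morphism from $\EM(G)$ onto $\EM(\Ho(P'))$. Since $\EM(G)$ is a generated subframe of $\EM(N_n)$, the formula $\varphi$ is refuted on $\EM(N_n)$.

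If a variable $p$ was interpreted by $\sem{\Phi_l}$, its value on $\EM(G)$ consists of the non-empty subsets of $U_p=\{x\in G\mid\text{the color of }h(x)\text{ is in }\Gamma_l\}$. So in the case of $\MLARflat$, the refuting valuation can be taken flat.\qed
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now realize the finite frames by transition systems. Afterwards, we compare the resulting logics with the bounds of \cite{PZ}.

\subsection{Realizing the frames}

\begin{proposition}\label{prop:upper}
The implications from left to right in Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Fix $n$ and some $a\in\AP$. Let $K_0=\{0,\dots,n\}$, and put $\nu(j,k)=j(n+1)+k$ for $j\in[n]$ and $k\in K_0$. We define a system $\cT_n$ as follows.
\begin{itemize}
\item The states are $r$, $u_1,\dots,u_n$ and $w_0,\dots,w_{\nu(n,n)}$. Only $r$ is initial.
\item The transitions are $r\to u_j$, $u_j\to w_{\nu(j,k)}$, $w_{l+1}\to w_l$ and $w_0\to w_0$.
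\item The state $w_0$ has label $\{a\}$, and all other states have label $\emptyset$.
\end{itemize}

\noindent\textbf{The cone of $r$.}
The $w_l$ are pairwise distinct final behaviors. So the behaviors simulated by $u_j$ are the $u_{j,K}$ for $\emptyset\ne K\subseteq K_0$, where $u_{j,K}$ has label $\emptyset$ and successors $w_{\nu(j,k)}$, $k\in K$. The behaviors simulated by $r$ are the $r_Y$ for non-empty sets $Y$ of such pairs $(j,K)$, where $r_Y$ has label $\emptyset$ and successors $u_{j,K}$, $(j,K)\in Y$. Further, $r_Y$ simulates $r_{Y'}$ iff for every $(j,K')\in Y'$ there is a $(j,K)\in Y$ with $K'\subseteq K$.

For a finite set $\Delta$ of formulas, write $\nabla\Delta=\bigwedge_{\Psi\in\Delta}\exists\nxt\Psi\land\forall\nxt\bigvee\Delta$. Among the $w_l$, the formula
\[
\Omega_{j,k}=(\exists\nxt)^{\nu(j,k)}a\land\neg(\exists\nxt)^{\nu(j,k)-1}a
\]
holds only at $w_{\nu(j,k)}$. Hence $\nabla\{\nabla\{\Omega_{j,k}\mid k\in K\}\mid(j,K)\in Y\}$ holds at $r_{Y'}$ iff $Y'=Y$. So every subset of the finite cone $\up r\subseteq\Beh$ is CTL-definable within the cone.

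\smallskip\noindent\textbf{The labeling.}
Define $g(r_Y)=(A,B,i)$ by
\[
A=\{j\mid(j,K)\in Y\text{ for some }K\},\qquad B=\{j\mid(j,K_0)\in Y\}.
\]
If $B\ne\emptyset$, let $i$ be the largest $k\in[n]$ with $(\min B,\{k\})\in Y$. If $B=\emptyset$ or there is no such $k$, let $i=1$.

The map $g\colon\up r\to N_n$ clearly satisfies the forth condition. For the back condition, suppose that $g(r_Y)$ sees $(A',B',i')$. Let $Y'$ consist of
\begin{itemize}
\item the pairs $(j,K_0)$ for $j\in B'$, and the pair $(\min B',\{i'\})$ if $B'\ne\emptyset$;
\item for each $j\in A'\setminus B'$, one pair $(j,\{k\})$ with $k\in K$ for some $(j,K)\in Y$.
\end{itemize}
Then $r_Y$ simulates $r_{Y'}$. Since $K_0$ is not a singleton, $g(r_{Y'})=(A',B',i')$. As $g(r)$ is the root, $g$ is a p-morphism onto $N_n$. For $x\in N_n$, let $\Phi_x$ be a CTL formula that defines $g^{-1}(x)$ within $\up r$.

\smallskip\noindent\textbf{Transferring countermodels.}
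By Lemma~\ref{lem:beta}, $g$ induces a p-morphism from the refinements of $\cT_n$ with one initial state onto $N_n$. On these refinements, the preimage of $U\subseteq N_n$ agrees with $\sem{\bigvee_{x\in U}\Phi_x}$. So every formula refuted on $N_n$ lies outside $\MLARone$.

The cone of $\{r\}$ in $\EM(\Beh)$ is $\EM(\up r)$. By Lemmas~\ref{lem:beta} and~\ref{lem:lift}(1), the map $\cT\mapsto g[\beta(\cT)]$ is therefore a p-morphism from all refinements of $\cT_n$ onto $\EM(N_n)$. We have $x\in g[\beta(\cT)]$ iff $\cT\notin\sem{\neg\Phi_x}$. So every preimage agrees with a Boolean combination of classes $\sem\Phi$, which proves the claim for $\MLAR$. Finally, $g[\beta(\cT)]\subseteq U$ iff $\cT\in\sem{\bigvee_{x\in U}\Phi_x}$, which proves it for $\MLARflat$.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In particular, $\MLARone$ and $\MLAR$ are normal modal logics, since they are logics of classes of frames.

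\begin{corollary}\label{cor:robust}
The three logics do not depend on $\AP$. They remain the same if only finite systems are considered. They also remain the same if CTL is replaced by its next-step fragment, by CTL$^\ast$, or by the modal $\mu$-calculus.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} holds for every non-empty $\AP$. For finite systems, let $\Beh$ consist of their behaviors, and restrict $\Ho$ and $\EM$ to finite sets. The constructions in Lemmas~\ref{lem:beta} and~\ref{lem:lift} preserve finiteness, every behavior simulates a lasso-shaped path, and $\cT_n$ is finite. So both proofs apply.

Proposition~\ref{prop:upper} needs only next-step formulas. Proposition~\ref{prop:lower} needs only that formulas are invariant under bisimulation and equivalent to Boolean combinations of atomic propositions and formulas $\exists\nxt\Psi$. For the $\mu$-calculus, the latter follows by unfolding the fixed points of an equivalent guarded formula, and CTL$^\ast$ embeds into the $\mu$-calculus \cite{BS}.\qed
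\end{proof}

\subsection{Comparison with the earlier bounds}

We first describe the final worlds of $\EM(N_n)$. Write $A_x$ for the first component of $x\in N_n$. For $\cX\in\EM(N_n)$, let $W(\cX)=\bigcup_{x\in\cX}A_x$. For a non-empty $Z\subseteq[n]$, let $\widehat Z=\{\hat\jmath\mid j\in Z\}$.

\begin{lemma}\label{lem:edge}
Let $\cX\in\EM(N_n)$ and $W=W(\cX)$.
\begin{enumerate}
\item The final worlds of $\EM(N_n)$ are the sets $\widehat Z$. The world $\cX$ sees $\widehat Z$ iff $Z\subseteq W$ and $Z$ meets $A_x$ for every $x\in\cX$. In particular, $\cX$ sees $\widehat W$, and if it sees $\widehat Z$, then it sees $\widehat{Z'}$ whenever $Z\subseteq Z'\subseteq W$.
\item Suppose that $\cX$ sees $\widehat Z$, and let $Z'=Z\cup\{t\}$ with $t\in W\setminus Z$. Then $\cX$ sees a world $\cY$ such that the final worlds in $\up\cY$ are exactly $\widehat Z$ and $\widehat{Z'}$, and every non-final world in $\up\cY$ sees $\widehat{Z'}$.
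\end{enumerate}
\end{lemma}

\begin{proof}
The criterion in (1) restates (h) and (e). Each $\widehat Z$ is final, and there are no other final worlds because $\cX$ sees $\widehat W$. For (2), choose $x\in\cX$ with $t\in A_x$, and choose $z\in Z\cap A_x$. Let $\cY=\widehat Z\cup\{(\{z,t\},\emptyset,1)\}$. Then $\cX$ sees $\cY$, and the cone of $\cY$ consists of $\cY$, $\cY\cup\{\hat t\}$, $\widehat Z$ and $\widehat{Z'}$. The first two of these see $\widehat{Z'}$.\qed
\end{proof}

\begin{proposition}\label{prop:compare}
The following relations hold.
\begin{enumerate}
\item $\mathsf{S4.1}\subsetneq\MLAR\subsetneq\MLARone\subsetneq\mathsf{S4.2.1}$.
\item $\MLAR\subsetneq\mathsf{S4.2.1}\cap\FPF$, but $\MLARone\not\subseteq\FPF$.
\item $\MLARflat$ contains $\MLAR$. It is not closed under substitution, and it is contained in neither $\mathsf{S4.2.1}$ nor $\FPF$.
\end{enumerate}
\end{proposition}

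\begin{proof}
We have $\mathsf{S4.1}\subseteq\MLAR$ because every world of $\EM(N_n)$ sees a final world, and $\MLAR\subseteq\MLARflat$ holds by definition. The inclusions $\MLAR\subseteq\FPF$ and $\MLAR\subseteq\MLARone\subseteq\mathsf{S4.2.1}$ are proved in Appendix~\ref{app:inclusions}. Four formulas give the remaining claims.

First, let $\delta=\some(p)\land\some(\neg p)$, and consider
\[
\delta\to\Diamond\bigl(\delta\land\neg(\some(p\land q)\land\some(p\land\neg q))\bigr).
\]
By Lemma~\ref{lem:edge}(1), each final world seen by $\cX$ is connected to $\widehat{W(\cX)}$ by adding one element at a time. If $\delta$ holds at $\cX$, one of these steps changes the truth value of $p$. The world $\cY$ of Lemma~\ref{lem:edge}(2) for this step witnesses the conclusion. So the formula is in $\MLAR$. It fails on the $\mathsf{S4.1}$-frame that consists of a root and three final worlds, if these satisfy $p\land q$, $p\land\neg q$ and $\neg p$.

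Second, the formula $\kappa$ of Example~\ref{ex:kappa} is valid on $N_n$. If $\hat\jmath$ and $\hat k$ witness its premise, then $(\{j,k\},\emptyset,1)$ witnesses its conclusion. On the partial functions with two arguments, make $p$ true exactly at the total functions $01$ and $10$, and make $q$ true exactly at $01$. Then $\all(p)$ holds only at these two worlds, so $\kappa$ fails at the root. Thus $\kappa\in\MLARone\setminus\FPF$, and consequently $\kappa\notin\MLAR$.

Third, consider
\[
\Box\bigl(\Box(\Box(p\to\Box p)\to p)\to p\bigr)\lor\Box(\Diamond\Box q\to\Box\Diamond q).
\]
The first disjunct is Grzegorczyk's axiom under a box, which is valid on finite posets. The second belongs to $\mathsf{S4.2.1}$. So the formula is in $\mathsf{S4.2.1}\cap\FPF$. The frame $N_2$ has a proper cluster and two final worlds, so both disjuncts can be refuted at its root. Hence the formula is not in $\MLARone$, and not in $\MLAR$.

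Fourth, $\Diamond\neg p\land\Diamond\neg q\to\Diamond(\neg p\land\neg q)$ is in $\MLARflat$, because a world of $\EM(N_n)$ that sees $\cY$ and $\cY'$ also sees $\cY\cup\cY'$. Substituting $\neg p$ for $q$ gives a formula equivalent to $\neg(\Diamond\neg p\land\Diamond p)$. This formula fails at $\{([2],\emptyset,1)\}$ for $U_p=\{\hat1\}$. It belongs to neither $\mathsf{S4.2.1}$ nor $\FPF$, and both of these are closed under substitution.\qed
\end{proof}

\begin{remark}\label{rem:gap}
The proof of the bound $\FPF$ in \cite[Sect.~4.2]{PZ} uses a system that passes through one of $a_i$ and $b_i$ for $i=0,1,\dots$. It treats the choices of which of the two to make unreachable as independent. They are not. Consider the refinement that keeps only the path through all $a_i$ and the path through all $b_i$. It leaves every choice open, but none of its refinements avoids both $a_0$ and $b_1$. By Proposition~\ref{prop:compare}, this cannot be repaired with a single initial state. Our proof for $\MLAR$ gives each choice an initial state of its own.
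\end{remark}

\section{Undecidability}

\begin{theorem}\label{thm:undec}
$\MLARone$ is a modal companion of $\ML$. Each of $\MLARone$, $\MLAR$ and $\MLARflat$ is $\Pi^0_1$-complete under computable many-one reductions.
\end{theorem}

By Theorem~\ref{thm:main}, non-membership in each logic is witnessed by a finite model from a computable list. So the logics are in $\Pi^0_1$. By Theorem~\ref{thm:ML}, it remains to reduce $\ML$ to them. This is done in the next three propositions.

\begin{proposition}\label{prop:companion}
An intuitionistic formula $\varphi$ is in $\ML$ iff it is valid on all $N_n$. Hence $\varphi\in\ML$ iff $\mathrm{Tr}(\varphi)\in\MLARone$.
\end{proposition}

\begin{proof}
One direction holds because $M_n$ is a generated subframe of $N_n$. For the other, note that intuitionistic valuations on $N_n$ do not depend on the index $i$. So we may work on the poset of pairs $(A,B)$. Send a non-empty set $X\subseteq[n]\times\{0,1\}$ to $(A,B)$, where $A$ contains the $j$ with at least one copy in $X$, and $B$ contains those with both copies in $X$. This map from $M_{2n}$ is onto and satisfies the forth condition. To reach $(A',B')$ from $X$, keep both copies of each $j\in B'$ and one available copy of each $j\in A'\setminus B'$. So the map is a p-morphism, and $\ML$ is valid on its image.\qed
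\end{proof}

For $\MLAR$, we store a Medvedev model on the final worlds $\widehat Z$. These worlds do not see each other, so their order by inclusion has to be recovered. The asymmetry between $Z$ and $Z'$ in Lemma~\ref{lem:edge}(2) makes this possible.

\begin{proposition}\label{prop:redB}
From an intuitionistic formula $\varphi$, one can compute a modal formula $\varphi^\ast$ such that $\varphi\in\ML$ iff $\neg\varphi^\ast\in\MLAR$.
\end{proposition}

\begin{proof}
Let $\Sub$ be the set of subformulas of $\varphi$, with connectives $\bot,\land,\lor,\to$. We use variables $e$, $b$, and $p_\psi$ for $\psi\in\Sub$. Let $\lambda$ be the conjunction of all formulas
\[
\neg p_\bot,\quad p_{\psi\land\chi}\leftrightarrow(p_\psi\land p_\chi),\quad p_{\psi\lor\chi}\leftrightarrow(p_\psi\lor p_\chi),\quad (p_{\psi\to\chi}\land p_\psi)\to p_\chi
\]
whose indices lie in $\Sub$. Let $\varphi^\ast$ be the conjunction of the following formulas, again for all indices in $\Sub$:
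\begin{align}
&\some(b)\land\some(\neg p_\varphi)\land\all\bigl(e\land(b\to p_\varphi)\land(\neg b\to\lambda)\bigr),\label{B1}\\
&\Box\bigl(\some(p_\psi)\land\some(\neg p_\psi)\to\Diamond(\neg e\land\all(\neg p_\psi))\bigr),\label{B2}\\
&\Box\bigl(\some(b)\land\some(\neg p_{\psi\to\chi})\to\some(\neg b\land p_\psi\land\neg p_\chi)\bigr).\label{B3}
\end{align}
By Theorem~\ref{thm:main}, it suffices to show that $\varphi\notin\ML$ iff $\varphi^\ast$ is satisfiable on some $\EM(N_n)$. In this proof, we write $Z$ for the final world $\widehat Z$ where no confusion can arise.

\smallskip\noindent\textbf{From a countermodel to a model of $\varphi^\ast$.}
Suppose that $[m]\nVdash\varphi$ in a model on $M_m$. Let $n=m+1$ and $\cX_0=\{\hat n,([n],\emptyset,1)\}$. The final worlds seen by $\cX_0$ are the $S\cup\{n\}$ with $S\subseteq[m]$. Make $e$ true exactly at final worlds, and make $b$ true exactly at the final world $\{n\}$. Make $p_\psi$ true at $S\cup\{n\}$ iff $S=\emptyset$ or $S\Vdash\psi$. Then \eqref{B1} holds at $\cX_0$.

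Suppose that $\cX\in\up\cX_0$ satisfies the premise of \eqref{B2}, and let $W=W(\cX)$. By persistence, $p_\psi$ is false at $W$. Since $\cX$ sees two final worlds, it has a non-final element. So $\cX\cup\widehat W$ is not final. It is seen by $\cX$, and the only final world it sees is $W$. This proves \eqref{B2}.

If $\cX$ satisfies the premise of \eqref{B3}, then it sees $\{n\}$ and some $S\cup\{n\}$ with $S\ne\emptyset$ and $S\nVdash\psi\to\chi$. Some non-empty $S'\subseteq S$ forces $\psi$ but not $\chi$. By Lemma~\ref{lem:edge}(1), $\cX$ sees $S'\cup\{n\}$. This proves \eqref{B3}.

\smallskip\noindent\textbf{From a model of $\varphi^\ast$ to a countermodel.}
Let $\varphi^\ast$ hold at $\cX_0\in\EM(N_n)$, and let $W=W(\cX_0)$. We claim that for final worlds $Z\subseteq Z'$ seen by $\cX_0$,
\begin{equation}\label{eq:mono}
\text{if $p_\psi$ holds at $Z'$, then $p_\psi$ holds at $Z$.}
\end{equation}
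By Lemma~\ref{lem:edge}(1), we may assume that $Z'\setminus Z$ is a singleton. If the claim fails, the world $\cY$ of Lemma~\ref{lem:edge}(2) satisfies the premise of \eqref{B2}. So it sees a world that satisfies $\neg e\land\all(\neg p_\psi)$. By \eqref{B1}, that world is not final. It therefore sees $Z'$, where $p_\psi$ holds. This is a contradiction.

Let $Z_0$ be maximal under inclusion among the final worlds that are seen by $\cX_0$ and satisfy $b$. By \eqref{B1} and \eqref{eq:mono}, $p_\varphi$ is false at $W$, and hence so is $b$. Thus $K=W\setminus Z_0$ is non-empty. For each non-empty $S\subseteq K$, the world $Z_0\cup S$ is seen by $\cX_0$. By maximality it falsifies $b$, so it satisfies $\lambda$.

On the Medvedev frame of non-empty subsets of $K$, let $S$ force a variable $v\in\Sub$ iff $p_v$ holds at $Z_0\cup S$. This valuation is persistent by \eqref{eq:mono}. We show by induction on $\psi\in\Sub$ that
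\[
S\Vdash\psi\quad\text{iff}\quad p_\psi\text{ holds at }Z_0\cup S .
\]
The cases $\bot,\land,\lor$ follow from $\lambda$. If $p_{\psi\to\chi}$ holds at $Z_0\cup S$, then \eqref{eq:mono} and $\lambda$ give $S\Vdash\psi\to\chi$. Suppose that it fails there, and consider
\[
\cY_S=\widehat{Z_0}\cup\{(A_x\cap(Z_0\cup S),\emptyset,1)\mid x\in\cX_0\}.
\]
Since $Z_0$ meets every $A_x$, this is a world, and it is seen by $\cX_0$. The final worlds it sees are exactly the $Z$ with $Z_0\subseteq Z\subseteq Z_0\cup S$. So it satisfies the premise of \eqref{B3}. We obtain an $S'\subseteq S$ such that $\neg b\land p_\psi\land\neg p_\chi$ holds at $Z_0\cup S'$. As $b$ holds at $Z_0$, the set $S'$ is non-empty. Hence $S\nVdash\psi\to\chi$.

Taking $S=K$ gives $K\nVdash\varphi$, so $\varphi\notin\ML$.\qed
\end{proof}

The valuation used in the first half of this proof is not flat in general. So $\MLARflat$ needs a different encoding, which is given in Appendix~\ref{app:flat}.

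\begin{proposition}\label{prop:redC}
From an intuitionistic formula $\varphi$, one can compute a modal formula $\varphi^\circ$ such that $\varphi\in\ML$ iff $\neg\varphi^\circ\in\MLARflat$.
\end{proposition}

\section{Conclusion}

We determined the modal logic of abstraction refinement on the class of all transition systems, in each reading of its definition. The logics are characterized by the finite frames $N_n$ and $\EM(N_n)$, and they are $\Pi^0_1$-complete. So the semantic description cannot be replaced by a recursive list of axioms.

\smallskip\noindent\textbf{Discussion of the results.}
Unrestricted refinement obeys more laws than $\mathsf{S4.1}$, and no effective proof system yields them all. This contrasts with the decidable logics $\mathsf{S4.2}$ and $\mathsf{S4.2.1}$ found in \cite{PZ} for abstractions of a fixed system. By Corollary~\ref{cor:robust}, the difficulty comes neither from infinite state spaces nor from the until operator. Every invalid principle already fails on a finite refinement of some $\cT_n$, for properties that use only the next-step operator.

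The formulas $\varphi^\ast$ and $\varphi^\circ$ have modal depth four, so $\MLAR$ and $\MLARflat$ are undecidable already at this depth. We do not know the least depth at which this happens. We also leave open whether $\MLARone$ is finitely axiomatizable over the G\"odel translation of $\ML$.

\appendix

\section{Proofs of the inclusions in Proposition~\ref{prop:compare}}\label{app:inclusions}

By Theorem~\ref{thm:main}, it suffices in each case to obtain the frames of the larger logic as p-morphic images of generated subframes of the frames of the smaller one.

\smallskip\noindent\textbf{$\MLAR\subseteq\FPF$.}
In $N_n$, let $y_j=(\{j,n\},\emptyset,1)$ for $j<n$. Consider the cone of $\{\hat n,y_1,\dots,y_{n-1}\}$ in $\EM(N_n)$. Its worlds contain $\hat n$, and their other elements have the form $y_j$ or $\hat\jmath$. Send such a world $\cX$ to the following partial function on $[n-1]$. Its value at $j$ is $1$ if $\hat\jmath\in\cX$, it is $0$ if $j\notin W(\cX)$, and it is undefined otherwise.

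Both defining conditions persist under accessibility, which gives the forth condition. If the value at $j$ is undefined, then $y_j\in\cX$. Replacing $y_j$ by $\hat\jmath$ sets the value to $1$, and deleting $y_j$ sets it to $0$. Both changes lead to worlds seen by $\cX$, since $y_j$ sees $\hat n$, and neither affects other arguments. This gives the back condition. The root goes to the empty function, so the map is onto.

\smallskip\noindent\textbf{$\MLAR\subseteq\MLARone$.}
We extend the p-morphism from partial functions onto Medvedev frames given in \cite{Xiao} (see also \cite{Lit}). In $N_{2n}$, let $y_j=(\{j,n\},\emptyset,1)$ for $j<n$. Let $z_{j,k}=(\{n+j\},\{n+j\},k)$ for $j\in[n]$ and $k\in[2n]$. Consider the cone of
\[
\cX_0=\{\hat n\}\cup\{y_j\mid j<n\}\cup\{z_{j,1}\mid j\in[n]\}.
\]
For $\cX$ in this cone, let $m\le n$ be least with $\hat m\in\cX$, and put
\[
A=\{m\}\cup\{j<m\mid y_j\in\cX\},\qquad B=\{j\in A\mid z_{j,k}\in\cX\text{ for some }k\}.
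\]
If $B=\emptyset$, let $i=1$. Otherwise, let $i=\min(n,k)$ for the largest $k$ with $z_{\min B,k}\in\cX$. Send $\cX$ to $(A,B,i)\in N_n$. Then $\cX_0$ goes to the root.

For the forth condition, let $\cX$ see $\cX'$, with associated data $m',A',B'$. Then $m'\le m$. If $m'<m$, then $y_{m'}\in\cX$ by (h), so $m'\in A$ in any case. By (h) again, $y_j\in\cX'$ implies $y_j\in\cX$, and $z_{j,k}\in\cX'$ implies $z_{j,l}\in\cX$ for some $l$. Hence $A'\subseteq A$ and $B'\subseteq B$.

For the back condition, let $(A,B,i)$ see $(A',B',i')$, and put $m'=\max A'$. Add $\widehat{m'}$ to $\cX$, and delete each $y_j$ with $j<m'$ and $j\notin A'$. For each $j\in[n]$, replace the elements with first component $\{n+j\}$ by $z_{j,i'}$ if $j\in B'$, and by $\widehat{n+j}$ otherwise. The resulting world is seen by $\cX$ and is sent to $(A',B',i')$.

\smallskip\noindent\textbf{$\MLARone\subseteq\mathsf{S4.2.1}$.}
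An \emph{inverted lollipop} arises from a finite Boolean algebra by replacing its elements with finite clusters and adding one greatest world. Inamdar and L\"owe \cite{IL} proved that $\mathsf{S4.2.1}$ is the logic of these frames.

Let $L_n$ consist of a greatest world $\star$ and the pairs $(C,i)$ with $C\subseteq[n-1]$ and $i\in[n]$, where $(C,i)$ sees $(C',i')$ iff $C'\subseteq C$. Every inverted lollipop is a p-morphic image of a cone of $L_n$ for large $n$. Send $(A,B,i)\in N_n$ to $(B\setminus\{n\},i)$ if $n\in B$, and to $\star$ otherwise. The forth condition is clear. The worlds $(A,C'\cup\{n\},i')$ and $(A,\emptyset,1)$ witness the back condition. The root goes to a root, so this is a p-morphism onto $L_n$.\qed

\section{Proof of Proposition~\ref{prop:redC}}\label{app:flat}

Let $\Sub$ be the set of subformulas of $\varphi$, and let $\ast$ be an additional index. We use variables $b$ and $q_\psi$ for $\psi\in\Sub$, and we put
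\[
f_\psi=\Diamond q_\psi,\qquad f_\ast=\some(b),\qquad \sep(\psi,\chi)=\Diamond(\neg f_\psi\land f_\chi).
\]
The first argument of $\sep$ may be $\ast$. Let $\varphi^\circ=f_\ast\land\sep(\ast,\varphi)\land\Box\gamma$, where $\gamma$ is the conjunction of the following formulas for all indices in $\Sub$:
\begin{align}
&f_\ast\to f_\psi,\qquad f_\bot,\qquad f_{\psi\lor\chi}\leftrightarrow(f_\psi\land f_\chi),\label{C1}\\
&f_\ast\to\bigl(\sep(\ast,\psi\land\chi)\leftrightarrow(\sep(\ast,\psi)\lor\sep(\ast,\chi))\bigr),\label{C2}\\
&f_\ast\to\bigl(\sep(\ast,\psi\to\chi)\leftrightarrow\sep(\psi,\chi)\bigr).\label{C3}
\end{align}
By Theorem~\ref{thm:main}, it suffices to show that $\varphi\notin\ML$ iff $\varphi^\circ$ is satisfiable on some $\EM(N_n)$ under a flat valuation.

Given a flat valuation, let $F_\psi$ be the set of $x\in N_n$ that see an element of $U_{q_\psi}$. Let $F_\ast$ be the set of $x$ that see a final element of $U_b$. The complements of these sets are upward closed. For $\psi\in\Sub\cup\{\ast\}$, the formula $f_\psi$ holds at $\cX$ iff $\cX\subseteq F_\psi$. Moreover, if $\cX\subseteq F_\chi$, then
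\begin{equation}\label{eq:sep}
\cX\Vdash\sep(\psi,\chi)\quad\text{iff}\quad\text{some }x\in\cX\text{ sees some }y\in F_\chi\setminus F_\psi .
\end{equation}
The implication from left to right follows from (h) and needs no assumption on $\cX$. For the converse, use the world $\cX\cup\{y\}$.

\smallskip\noindent\textbf{From a countermodel to a model of $\varphi^\circ$.}
Suppose that $[m]\nVdash\varphi$ in a model on $M_m$. Let $n=m+1$ and $\cX_0=\{([n],\emptyset,1)\}$. The worlds seen by $\cX_0$ are the non-empty subsets of $M_n$. Put
\[
U_b=\{\hat n\},\qquad U_{q_\psi}=\{A\in M_n\mid n\in A\}\cup\{S\in M_m\mid S\nVdash\psi\}.
\]
Within $M_n$, we have $F_\ast=\{A\mid n\in A\}$, and $F_\psi=U_{q_\psi}$ by persistence. So \eqref{C1} holds throughout the cone of $\cX_0$.

Let $\cX$ in this cone satisfy $f_\ast$. By \eqref{eq:sep}, $\sep(\ast,\chi)$ holds at $\cX$ iff some member of $\cX$ has a subset $S\in M_m$ with $S\nVdash\chi$. Likewise, $\sep(\psi,\chi)$ holds iff some member has a subset $S\in M_m$ with $S\Vdash\psi$ and $S\nVdash\chi$. The forcing clauses now give \eqref{C2} and \eqref{C3}. Taking $S=[m]$ shows that $\sep(\ast,\varphi)$ holds at $\cX_0$. So $\cX_0$ satisfies $\varphi^\circ$.

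\smallskip\noindent\textbf{From a model of $\varphi^\circ$ to a countermodel.}
Let $\varphi^\circ$ hold at $\cX_0$ under a flat valuation. Then $\cX_0$ sees a final world $\widehat Z\subseteq U_b$. This world satisfies $f_\ast$, so by \eqref{C1} it is a subset of $F_\psi$ for all $\psi\in\Sub\cup\{\ast\}$. As $\sep(\ast,\varphi)$ holds at $\cX_0$, some $x\in\cX_0$ sees a world $y_0\in F_\varphi\setminus F_\ast$. Fix $z\in Z\cap A_x$.

Let $y=(A,B,i)\in\up y_0$, and put $y^+=(A\cup\{z\},B,i)$. Both worlds are seen by $x$. So $\cX_0$ sees $\widehat Z\cup\{y\}$ and $\widehat Z\cup\{y^+\}$. Applying \eqref{C1} at the first of these gives, for indices in $\Sub$,
\[
y\in F_\bot,\qquad y\in F_{\psi\lor\chi}\ \text{ iff }\ y\in F_\psi\cap F_\chi .
\]

Since $y^+$ sees $\hat z$, the world $\widehat Z\cup\{y^+\}$ is a subset of every $F_\psi$, including $F_\ast$. Suppose that one of its elements sees a world $y'$ outside some $F_\psi$. Then $y'$ sees no element of $\widehat Z$. So $y'$ is seen by $y^+$ and $z\notin A_{y'}$, which means that $y'$ is seen by $y$. Conversely, $y^+$ sees everything that $y$ sees.

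By \eqref{eq:sep}, the formula $\sep(\psi,\chi)$ therefore holds at $\widehat Z\cup\{y^+\}$ iff $y$ sees an element of $F_\chi\setminus F_\psi$. Since $\up y_0$ is disjoint from $F_\ast$, the formula $\sep(\ast,\chi)$ holds there iff $y\in F_\chi$. Now \eqref{C2} and \eqref{C3} give
\begin{align*}
y\in F_{\psi\land\chi}&\quad\text{iff}\quad y\in F_\psi\cup F_\chi,\\
y\in F_{\psi\to\chi}&\quad\text{iff}\quad y\text{ sees an element of }F_\chi\setminus F_\psi .
\end{align*}

On $\up y_0$, let $y$ force a variable $v\in\Sub$ iff $y\notin F_v$. This valuation is persistent. By the clauses above and induction, $y\Vdash\psi$ iff $y\notin F_\psi$, for all $\psi\in\Sub$. In particular, $y_0\nVdash\varphi$. So $\varphi$ is not valid on $N_n$, and $\varphi\notin\ML$ by Proposition~\ref{prop:companion}.\qed

\end{document}
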